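\documentclass[onecolumn,10pt,prl]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{Optimal Precision of Interferometric Ground-state Energy Calculation with Limited Evolution Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The precision of a ground-state energy obtained by phase estimation is limited by the longest usable evolution time $T$. We determine the best possible precision in terms of $T$, the read-out noise, the ground-state weight $p$ of the input, and the gap $\Delta$. An iterative scheme with a one-sided filter attains it, and a matching lower bound holds for adaptive protocols on Hamiltonians of large bandwidth. With $N$ runs of a one-qubit interferometer and no gap promise, the optimal error is asymptotically $\pi\arcosh^2(p^{-1/2})/(2T\ln N)$. This removes the error floor in the guarantees of existing low-depth algorithms, at every overlap. With a gap, the time needed to reach an error $\epsilon$ with $(\Delta/\epsilon)^{2+o(1)}$ runs is asymptotically $(2/\pi)\Delta^{-1}\ln(\Delta/\epsilon)$. All results are analytic.
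\end{abstract}
\maketitle

\emph{Introduction}. --- The simulation of quantum systems was among the first uses proposed for a quantum computer \cite{feynman}, and molecular energies are a natural target. In the algorithm of Aspuru-Guzik \emph{et al.} \cite{aspuru}, the energy becomes a phase that is read out a few bits at a time. Du \emph{et al.} \cite{du} ran it for $H_2$ on an NMR interferometer and obtained 17 bits, later extended to 45 \cite{du2}. A photonic experiment appeared at the same time \cite{lanyon}. The iteration in Ref.~\cite{du} stopped gaining bits when the long evolutions became inaccurate. This raises the question of how much precision can be extracted when evolutions are usable only up to a time $T$ and the input has only a weight $p$ on the ground state.

Many algorithms now address this question. Fourier filtering of the interferometer signal \cite{somma,lintong} reaches an error $\epsilon$ at any overlap with $T\epsilon=O(\ln(1/p))$ \cite{wan}. Ding and Lin \cite{dinglin} showed that $T\epsilon$ can be small when $p$ is near 1. Ni, Li and Ying \cite{ni} reduced it to any value above $\arcsin[(1-p)/p]$, for $p>4-2\sqrt3$ (see also \cite{li}). This floor does not fall when more data are taken. If a gap $\Delta$ is promised, Gaussian filters need only a time logarithmic in $1/\epsilon$ \cite{wang}, and prolate filters have also been analysed \cite{qpd}. Coherent filtering lowers the number of runs to about $1/p$ \cite{dong}, and Kaiser or prolate windows then give $T\epsilon\simeq\ln(1/p)$ \cite{berry}. The optimal \emph{total} evolution time of unrestricted algorithms was recently settled \cite{jw,sdw}. To our knowledge, the optimal relation between the time per run and the amount of data has remained open.

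In this letter we find that relation, including its leading constant. We use two tools: 1) a filter that is small above the ground level and very large below it, where there are no states; 2) an explicit pair of Hamiltonians with different ground energies and almost equal signals. The resulting scheme improves on the bounds just quoted, as summarized in Table~\ref{tab}. The work is theoretical, and we report no experiment or simulation.

\emph{The Hamiltonian and the read-out}. --- Let $H$ be a finite-dimensional Hamiltonian whose spectrum lies in a known interval of length $W$. Its lowest eigenvalue is $E_0$, and all other eigenvalues are at least $E_0+\Delta$. The case $\Delta=0$ means that no gap is promised. The input $|\psi\rangle$ has energy distribution $\mu$, with $\mu(\{E_0\})\ge p$. After a controlled evolution, the probe qubit of the interferometer carries the signal
\begin{equation}
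S(t)=\langle\psi|e^{-iHt}|\psi\rangle=\int e^{-iEt}\,d\mu(E),\qquad |t|\le T .
\end{equation}
We consider three read-outs, and assign to each a number $L$ that measures the quality of the data.

1) \emph{Ensemble}, as in NMR. Any finite number of values $S(t)$ may be read, each with an arbitrary error of modulus at most $\sigma$. This error may include the imperfection of the evolution operator. Here $L=\ln(1/\sigma)$.

2) \emph{Single-shot}. There are $N$ runs. Each gives an outcome $\pm1$ with mean $\mathrm{Re}[e^{i\chi}S(t)]$, for a chosen $t$ and $\chi$. Here $L=\frac12\ln N$.

3) \emph{Coherent}. There are $N$ runs, each with a fresh copy of $|\psi\rangle$ and any number of probe qubits. A run consists of arbitrary gates on the probes, controlled evolutions $e^{-iHt_j}$ with $\sum_j|t_j|\le T$, and a measurement of the probes. Here $L=\ln N$.

All choices may depend on earlier outcomes. We write $\epsilon_*$ for the infimum of the errors that a protocol can guarantee, with probability at least $2/3$, for every admissible $H$ and $|\psi\rangle$.

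\emph{The attainable precision}. --- For $\ell>0$ put $\eta=\ell/\pi$ and define
\begin{equation}
\Phi_\ell(x)=\int_0^{\min(x,2\eta)}\sqrt{\frac{2\eta-s}{s}}\;ds .
\end{equation}
The graph of $\Phi_\ell$ is an arc of a cycloid,
\begin{equation}\label{cycloid}
x=\eta(1-\cos\varphi),\qquad \Phi_\ell=\eta(\varphi+\sin\varphi),\qquad 0\le\varphi\le\pi,
\end{equation}
followed by the constant $\ell$ for $x\ge2\eta$. We denote the inverse of the arc by $\Phi_\ell^{-1}$.

\begin{theorem}
Fix $K\ge1$ and $p_0<1$, and let $L\to\infty$ with $L^2\le WT\le\exp(L^K)$.

(a) Let $\Delta=0$ and $p\le p_0$, and suppose that $\alpha=2\arcosh(p^{-1/2})$ is at most $L-\sqrt L$. For all three read-outs, uniformly in $p$,
\begin{equation}\label{mainA}
\epsilon_*=\bigl(1+o(1)\bigr)\frac{\Phi_L^{-1}(\alpha)}{2T}.
\end{equation}

(b) Fix $p\in(0,1)$. For the ensemble and single-shot read-outs, uniformly in $\Delta\ge0$,
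\begin{equation}\label{mainB}
\ln\frac1{T\epsilon_*}=\Phi_L(T\Delta)+O(\ln L).
\end{equation}
The condition $WT\ge L^2$ is needed only for the lower bounds on $\epsilon_*$.
\end{theorem}

We shall use some elementary properties of $\Phi_\ell$. It is concave and nondecreasing, and it vanishes at $0$. Hence it is subadditive, and $\Phi_\ell(cx)\le c\Phi_\ell(x)$ for $c\ge1$. It increases with $\ell$ and obeys $\Phi_{c\ell}(cx)=c\Phi_\ell(x)$. Together with Eq.~(\ref{cycloid}), this gives
\begin{equation}\label{scaling}
|\Phi_\ell(x)-\Phi_{\ell'}(x)|\le|\ell-\ell'|,\qquad
\Phi_\ell^{-1}(\beta)=\frac{\beta^2}{\ell}\,G(\beta/\ell).
\end{equation}
Here $G$ is continuous and positive on $[0,1]$, with $G(0)=\pi/8$ and $G(1)=2/\pi$. In particular, changing $\beta$ and $\ell$ by factors $1+o(1)$ changes $\Phi_\ell^{-1}(\beta)$ by a factor $1+o(1)$.

\emph{The calculation of the filtered signal}. --- As in Refs.~\cite{somma,lintong,wang}, we combine the readings into a filtered version of $\mu$. The new element is the filter. Like the Chebyshev polynomials used to analyse Krylov methods \cite{epperly}, it grows rapidly outside the region where it is bounded. As in stable extrapolation \cite{demanet}, the noise decides how much growth is affordable. We take the logarithmic chirp
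\begin{equation}
f_\ell(x)=\int_{-1}^1e^{-ixs}\lambda(s)\,ds,\qquad
\lambda(s)\propto(1-s^2)^{-3/4}\Bigl(\frac{1-s}{1+s}\Bigr)^{i\eta},
\end{equation}
normalized by $f_\ell(0)=1$. It amplifies noise by the factor $A_\ell=\int|\lambda(s)|\,ds$.

\begin{lemma}\label{filter}
The function $f_\ell$ is real on the real axis, $A_\ell\le(1+\ell)e^\ell$, and
\begin{align}
&|f_\ell(x)|\le1,\qquad 1-f_\ell(x)\le(4\eta+1)x &&(x\ge0),\label{right}\\
&f_\ell(-x)\ge\cosh\Phi_\ell(x)&&(0\le x\le2\eta).\label{left}
\end{align}
\end{lemma}

\begin{proof}
Euler's integral \cite{dlmf} gives $f_\ell(x)=e^{-ix}{}_1F_1(\frac14+i\eta;\frac12;2ix)$ and
\[
A_\ell=\frac{\Gamma(\frac14)^2}{|\Gamma(\frac14+i\eta)|^2}
=\prod_{n\ge0}\Bigl[1+\frac{\eta^2}{(n+\frac14)^2}\Bigr]
\le(1+16\eta^2)\frac{\sinh\ell}{\ell}\le(1+\ell)e^\ell .
\]
Kummer's equation becomes $xf_\ell''+\frac12f_\ell'+(x+2\eta)f_\ell=0$. The Taylor coefficients of $f_\ell$ are therefore real. The functions $u_\pm(\zeta)=f_\ell(\pm\zeta^2/2)$ have $u_\pm(0)=1$ and $u_\pm'(0)=0$, and they satisfy the parabolic cylinder equations
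\[
u_+''=-(4\eta+\zeta^2)u_+,\qquad u_-''=(4\eta-\zeta^2)u_- .
\]

The quantity $u_+^2+u_+'^2/(4\eta+\zeta^2)$ has derivative $-2\zeta u_+'^2/(4\eta+\zeta^2)^2$, which is nonpositive for $\zeta\ge0$. Hence $|u_+|\le1$. Integrating $|u_+''|\le4\eta+\zeta^2$ twice gives $1-f_\ell(x)\le4\eta x+x^2/3$. This proves Eq.~(\ref{right}) for $x\le3$, and for $x>3$ we use $1-f_\ell\le2$.

For $0\le\zeta<2\sqrt\eta$ put $\kappa=\sqrt{4\eta-\zeta^2}$ and $c(\zeta)=\cosh\Phi_\ell(\zeta^2/2)$. Since $d\Phi_\ell(\zeta^2/2)/d\zeta=\kappa$ and $\kappa'\le0$, we have $c''\le\kappa^2c$. The function $u_-$ is positive on this interval, because $u_-''=\kappa^2u_-$. So the Wronskian $u_-'c-u_-c'$, which starts at $0$, is nondecreasing. Thus $u_-/c\ge1$, which is Eq.~(\ref{left}).
\end{proof}

The filter gives a test of whether a reference energy $E$ lies above $E_0$. Let $q(x)=[1+f_\ell(x)]/2$ for the first two read-outs, and $q(x)=f_{\ell/2}(x/2)^2$ for the coherent one. In both cases $0\le q\le1$ for $x\ge0$, and $q(-x)\ge\cosh^2[\Phi_\ell(x)/2]$ for $0\le x\le2\eta$. Choose $0<\xi\le1$ and define $y$ by
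\begin{equation}\label{ydef}
p\cosh^2[\Phi_\ell(y)/2]=1+2\xi .
\end{equation}
We require $\ell$ to be large enough that $y$ exists and $(1+\xi)y\le2\eta$. The filtered signal $Q(E)=\int q\bigl(T(E'-E)\bigr)\,d\mu(E')$ then obeys
\begin{equation}\label{test}
Q(E)\le1\quad\text{if }E\le E_0,\qquad
Q(E)\ge1+2\xi\quad\text{if }y\le T(E-E_0)\le2\eta .
\end{equation}
In the second case every level contributes a nonnegative amount, and the ground level alone supplies $1+2\xi$. We say that the test fires when the measured value of $Q$ exceeds $1+\xi$.

For the first two read-outs we use
\[
\int f_\ell\bigl(T(E'-E)\bigr)\,d\mu(E')=\int_{-1}^1\lambda(s)\,e^{iETs}S(Ts)\,ds .
\]
Because the spectrum is bounded, a finite sum approximates the right side as closely as we wish. The ensemble test is therefore correct whenever $A_\ell\sigma\le\xi$. In the single-shot case we draw $s$ with density $|\lambda|/A_\ell$, set $t=Ts$ and $\chi=ETs+\arg\lambda(s)$, and multiply the outcome by $A_\ell$. This gives an unbiased estimate. By Hoeffding's inequality, $O(\Lambda\xi^{-2}\ln\delta^{-1})$ runs give failure probability $\delta$, where $\Lambda=A_\ell^2$.

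For the coherent read-out we use a linear combination of unitaries \cite{lcu}. Divide $[-1,1]$ into $2^n$ equal cells, and let $\lambda_j$ be the integral over cell $j$ of the kernel of $f_{\ell/2}$. Put $A'=\sum_j|\lambda_j|\le A_{\ell/2}$. Prepare the probes in $\sum_j\sqrt{|\lambda_j|/A'}\,|j\rangle$, and apply $e^{i\arg\lambda_j}e^{-i(H-E)jT/2^n}$ conditioned on $j$. The controlled evolutions last less than $T$ in total. As $n\to\infty$, the probability of finding the probes in their initial state, multiplied by $A'^2$, tends uniformly to $Q(E)$. The multiplicative Chernoff bound gives the same number of runs as before, now with $\Lambda=A_{\ell/2}^2$.

\emph{The iterative scheme}. --- We double the evolution time at each iteration. Put $T_k=2^{k-J}T$ and $d_k=(1+\xi)y/T_k$, where $J\ge1$ is the least integer for which $d_0\ge W$. Iteration $k$, for $k=1,\dots,J$, starts from an interval of length $d_{k-1}=2d_k$ that contains $E_0$.

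We apply the test, with $T_k$ in place of $T$, at reference energies that start at the left end of the interval and rise in steps of $\xi y/T_k$. We stop at the first energy $E^*$ where it fires. One of these energies exceeds $E_0$ by an amount between $y/T_k$ and $d_k$. So if all tests obey Eq.~(\ref{test}), at most $7/\xi$ of them are made, and
\[
E_0\in[E^*-d_k,\,E^*].
\]
This is the next interval. If no test has fired after $7/\xi$ steps, we abort.

Following robust phase estimation \cite{higgins,kimmel}, we give the cheap early iterations smaller failure probabilities. Each test of iteration $k$ is allowed $\delta=\xi2^{k-J}/100$, so that the whole scheme fails with probability below $1/6$. The midpoint of the last interval has error at most
\begin{equation}\label{err}
\epsilon=\frac{(1+\xi)y}{2T}.
\end{equation}
Summing over the iterations, the number of runs and the total evolution time are
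\begin{equation}\label{cost}
O\bigl(\Lambda\xi^{-3}J[J+\ln(2/\xi)]\bigr)\qquad\text{and}\qquad
O\bigl(\Lambda T\xi^{-3}\ln(2/\xi)\bigr).
\end{equation}

To attain Eq.~(\ref{mainA}), take $\xi=1/L$ and $\ell=L-C\ln L$, with $C$ a constant. Equation~(\ref{ydef}) gives $\Phi_\ell(y)=\alpha+O(1/L)\le\ell-\sqrt L/2$. The slope of $\Phi_\ell$ is at most 1 on $[\eta,2\eta]$, so $2\eta-y\ge\min(\eta,\sqrt L/2)\ge\xi y$, as required. By Eq.~(\ref{scaling}), $y=(1+o(1))\Phi_L^{-1}(\alpha)$. In particular $1/y=O(L)$ and $J=O(L^K)$. The number of runs is thus $L^{O(1)}e^{2\ell}$ in the single-shot case and $L^{O(1)}e^{\ell}$ in the coherent case. For $C$ large enough, depending on $K$, it is below $N/2$, and $A_\ell\sigma\le\xi$ in the ensemble case. Equation~(\ref{err}) now gives the upper bound in (a).

To attain Eq.~(\ref{mainB}), we first run the same scheme. It gives an interval $[E^-,E^-+d_J]$ containing $E_0$. Since $p$ is fixed, $Td_J=O(1/L)$ and $\Phi_\ell(Td_J)\le2\Phi_\ell(y)=O(1)$. If $\Phi_\ell(T\Delta)\le3\ln L$, this is already accurate enough.

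Otherwise we make one more measurement, at the reference energy $E=E^-+\bar x/T$ with $\bar x=\min(T\Delta,2\eta)$. In the variable $x=T(E'-E)$, all excited levels have $x\ge0$. The ground level is at $-x_0$, where $0<\bar x-Td_J\le x_0\le\bar x$. Subadditivity gives $\Phi_\ell(x_0)\ge\Phi_\ell(T\Delta)-O(1)$. Define
\[
g(x)=\frac{1-f_\ell(x)}{x}=i\int_{-1}^1\lambda(s)\int_0^se^{-ixu}\,du\,ds,\qquad
M_0=\int g\,d\mu,\qquad M_1=\int xg\,d\mu .
\]
Both $g$ and $xg-1$ are superpositions of $e^{-ixs}$, $|s|\le1$, with total weight at most $A_\ell$. So we can obtain estimates $\hat M_0$ and $\hat M_1$ with errors at most 1. This succeeds with certainty in the ensemble case, and with probability $9/10$ from $O(A_\ell^2)\le N/2$ single-shot runs.

By Lemma~\ref{filter}, $0\le g\le4\eta+1$ and $0\le xg\le2$ on the excited levels. The ground level does not contribute to $M_1+x_0M_0$. Hence
\[
0\le M_1+x_0M_0\le2+2\eta(4\eta+1),\qquad
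M_0\ge\frac{p\,[\cosh\Phi_\ell(x_0)-1]}{2\eta}=\Omega\bigl(L^{-1}e^{\Phi_\ell(T\Delta)}\bigr).
\]
In particular $M_0\ge2$ for large $L$. The estimate $\hat E=E+\hat M_1/(T\hat M_0)$ therefore satisfies
\begin{equation}
T|\hat E-E_0|=\frac{|\hat M_1+x_0\hat M_0|}{\hat M_0}=O\bigl(L^3e^{-\Phi_\ell(T\Delta)}\bigr).
\end{equation}
With Eq.~(\ref{scaling}), this proves the upper bound on $\epsilon_*$ in (b).

\emph{The limit of the precision}. --- We now construct two instances that no protocol can tell apart. The strategy is the two-point method with matched moments, familiar in statistics \cite{wuyang}. The construction uses a conformal map, as is customary in extremal problems for entire functions \cite{ey}. Let $\mathcal B_\gamma$ be the class of entire functions of exponential type at most $\gamma$ that are bounded by 1 on the real axis. Every $F\in\mathcal B_\gamma$ obeys $|F(z)|\le e^{\gamma|\mathrm{Im}\,z|}$ \cite{boas}.

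A) Two distributions with almost equal signals.

\begin{lemma}\label{pair}
Let $\ell\ge\pi$, $0\le\beta_2<\beta_1\le\ell-1$ and $y_j=\Phi_\ell^{-1}(\beta_j)$, and define $p_*$ by
\begin{equation}\label{pstar}
\frac1{p_*}=1+\frac{\sinh\beta_1}{2\beta_1}\Bigl(\beta_1\tanh\frac{\beta_1}2-\beta_2\tanh\frac{\beta_2}2\Bigr).
\end{equation}
There are probability measures $\mu_1,\mu_2$ such that $\mu_j$ has mass at least $p_*$ at $-y_j$, its remaining mass lies on a sequence of positive points tending to infinity, and
\begin{equation}\label{match}
\Bigl|\int F\,d(\mu_1-\mu_2)\Bigr|\le\frac{4\ell^{3/2}}{\sinh\ell}\qquad\text{for all }F\in\mathcal B_1 .
\end{equation}
\end{lemma}

\begin{proof}
On the strip $v=u+i\varphi$, $|\varphi|\le\pi$, consider the complex form of the cycloid,
\[
z(v)=\eta(\cosh v-1),\qquad \Theta(v)=\eta(v+\sinh v).
\]
For each integer $k$, let $v_k$ be the real solution of $\Theta(v_k)=k\pi$, and put $x_k=z(v_k)$. Then $x_k>0$ for $k\ne0$. Define
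\[
r(\Theta)=\frac{\beta_1^2}{\Theta^2+\beta_1^2}-\frac{\beta_2^2}{\Theta^2+\beta_2^2}
=\frac{(\beta_1^2-\beta_2^2)\,\Theta^2}{(\Theta^2+\beta_1^2)(\Theta^2+\beta_2^2)} .
\]
With $\delta_x$ the unit mass at $x$, and with $\beta/\sinh\beta$ read as 1 at $\beta=0$, set
\[
Z\mu_1=\frac{\beta_1}{\sinh\beta_1}\delta_{-y_1}+\sum_{k\ \mathrm{odd}}r(k\pi)\delta_{x_k},\qquad
Z\mu_2=\frac{\beta_2}{\sinh\beta_2}\delta_{-y_2}+\sum_{k\ne0\ \mathrm{even}}r(k\pi)\delta_{x_k}.
\]
The sum of $\beta^2/(k^2\pi^2+\beta^2)$ is $\frac\beta2\tanh\frac\beta2$ over the odd integers and $\frac\beta2\coth\frac\beta2$ over the even integers. Also $\coth\frac\beta2-\tanh\frac\beta2=2/\sinh\beta$. Both measures therefore have mass 1 if
\[
Z=\frac12\Bigl(\beta_1\coth\frac{\beta_1}2-\beta_2\tanh\frac{\beta_2}2\Bigr)\ge\frac{\beta_1-\beta_2}2 .
\]
The mass of $\mu_1$ at $-y_1$ is then $p_*$. That of $\mu_2$ at $-y_2$ is larger, because $\beta/\sinh\beta$ decreases.

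We integrate $F(z)\,r(\Theta)\,\Theta'/\sin\Theta$ around the strip. First we locate the poles. We have
\[
\mathrm{Re}\,\Theta=\eta(u+\sinh u\cos\varphi),\qquad
|\mathrm{Im}\,\Theta|=\eta(|\varphi|+\cosh u\,|\sin\varphi|)\ge|\mathrm{Im}\,z| .
\]
So $\sin\Theta$ vanishes only at the real points $v_k$. If $\mathrm{Re}\,\Theta=0$ and $u\ne0$, then $\vartheta=\pi-|\varphi|$ satisfies $\cos\vartheta=u/\sinh u\ge1/\cosh u$. It follows that $|\mathrm{Im}\,\Theta|\ge\eta(\pi-\vartheta+\tan\vartheta)\ge\ell$. Hence $\Theta=\pm i\beta_j$ occurs only on the line $u=0$. By Eq.~(\ref{cycloid}) it occurs there once for each sign, at a point where $z=-y_j$ and $\Theta'\ne0$.

The residue at $v_k$ is $(-1)^kr(k\pi)F(x_k)$. For $\beta_j>0$, the two poles $\Theta=\pm i\beta_j$ together contribute $(-1)^j\beta_jF(-y_j)/\sinh\beta_j$. The residue at $v_0=0$ vanishes if $\beta_2>0$, and equals $F(0)$ if $\beta_2=0$. In all cases the residues add up to $Z\int F\,d(\mu_2-\mu_1)$.

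Close the contour at $u=\pm R$, where $\Theta(R)=(n+\frac12)\pi$, and let $n\to\infty$. On these sides $r(\Theta)\Theta'=O(e^{-R})$. A point on them with $|\mathrm{Im}\,\Theta|\le1$ has $|\varphi|\le1$, because $\eta\ge1$, and so $\varphi=O(e^{-R})$. At such a point $\mathrm{Re}\,\Theta=\pm(n+\frac12)\pi+O(e^{-R})$. Thus $|F(z)/\sin\Theta|\le e^{|\mathrm{Im}\,\Theta|}/|\sin\Theta|$ stays bounded, and the sides contribute nothing in the limit.

On the edges $\varphi=\pm\pi$, $z$ is real, so $|F|\le1$. There $\Theta=\theta\pm i\ell$, where $\theta=\eta(u-\sinh u)$ runs once over the real line. We have $|\sin\Theta|\ge\sinh\ell$. The Cauchy--Schwarz inequality gives
\[
|\Theta^2+\beta_j^2|\ge\theta^2+\ell^2-\beta_j^2\ge\theta^2+\ell .
\]
Consequently $|\Theta^2/(\Theta^2+\beta_2^2)|\le\ell$ and $|r|\le(\beta_1^2-\beta_2^2)\ell/(\theta^2+\ell)$. Integrating over both edges, we obtain
\[
Z\Bigl|\int F\,d(\mu_1-\mu_2)\Bigr|\le\frac{(\beta_1^2-\beta_2^2)\sqrt\ell}{\sinh\ell}.
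\]
Equation~(\ref{match}) follows from $Z\ge(\beta_1-\beta_2)/2$ and $\beta_1+\beta_2\le2\ell$.
\end{proof}

B) Reduction to finite Hamiltonians. From now on let $\ell=L+5\ln L$, $X=L^2/2$, $m=\lceil\ell\rceil$ and $b=X/(4m+4)$. Let $w$ be the indicator function of $[-3X/4,3X/4]$, convolved $m+1$ times with the uniform density on $[-b,b]$. Then $0\le w\le1$, $w=1$ on $[-X/2,X/2]$, and $w=0$ outside $[-X,X]$. Moreover $\|w^{(j)}\|_\infty\le b^{-j}$ for $j\le m$.

We use the Favard--Akhiezer--Krein theorem \cite{akhiezer}. It states that a bounded function $V$ with a bounded $m$th derivative lies within $\frac\pi2\gamma^{-m}\|V^{(m)}\|_\infty$ of an entire function of exponential type at most $\gamma$, uniformly on the real axis. Take $\gamma=e/b=O(1/L)$. Both $V=w$ and $V=xw/X$ are bounded by 1 and have $\|V^{(m)}\|_\infty\le\frac54b^{-m}$. So each is within $2e^{-\ell}$ of a function of type $\gamma$. For either choice and every $F\in\mathcal B_{1-\gamma}$, Lemma~\ref{pair} gives
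\begin{equation}\label{omega}
\Bigl|\int FV\,d(\mu_1-\mu_2)\Bigr|\le\omega:=(1+2e^{-\ell})\frac{4\ell^{3/2}}{\sinh\ell}+4e^{-\ell}=O(L^{-7/2}e^{-L}).
\end{equation}

Now define the probability measures
\[
\nu_j=\Bigl(1-\frac1L\Bigr)\Bigl[w\mu_j+\Bigl(1-\int w\,d\mu_j\Bigr)\delta_0\Bigr]+\frac{\delta_0+\delta_1}{2L}.
\]
Each has finite support in $[-2\eta,X]$. The lowest point of $\nu_j$ is $-y_j$, with mass at least $(1-1/L)p_*$, and all its other points are nonnegative. Put $T'=T/(1-\gamma)$. Let $H_j$ have the eigenvalues $x/T'$, for $x$ in the support of $\nu_j$, and let the input have the corresponding weights. Since $X+2\eta\le L^2\le WT'$, a common shift places both spectra in the prescribed interval.

For $F\in\mathcal B_{1-\gamma}$, Eq.~(\ref{omega}) gives $|\int F\,d(\nu_1-\nu_2)|\le2\omega$. In terms of $s=t/T'$, the difference of the two signals is, up to a phase, $D(s)=\int e^{-ixs}\,d(\nu_1-\nu_2)$. It vanishes at $s=0$, and Eq.~(\ref{omega}) with $V=xw/X$ bounds its derivative. Hence
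\begin{equation}\label{D}
|D(s)|\le\min(2\omega,\,X\omega|s|)\qquad(|t|\le T).
\end{equation}

C) Measurement. In the ensemble case $2\omega\le\sigma$ for large $L$, so the two instances can give identical readings.

In the single-shot case, let $P_j$ be the probability of the outcome $+1$ for instance $j$. The masses at $0$ and $1$ ensure that
\[
4P_1(1-P_1)\ge1-|S_1|^2=\iint[1-\cos((x-x')s)]\,d\nu_1\,d\nu_1\ge\frac{\sin^2(s/2)}{L^2}\ge\frac{s^2}{\pi^2L^2}.
\]
Write $1-h$ for the classical fidelity $\sqrt{P_1P_2}+\sqrt{(1-P_1)(1-P_2)}$ of one run. Then $h=0$ at $s=0$, and otherwise Eq.~(\ref{D}) gives
\[
h\le\frac{(P_1-P_2)^2}{2P_1(1-P_1)}\le\frac{\pi^2L^2X^2\omega^2}{2}=O\Bigl(\frac1{LN}\Bigr).
\]
This holds for every $t$ and $\chi$. By induction on the runs, the fidelity of the two complete records is at least $(1-h_{\max})^N$, even for adaptive choices. Their total variation distance is thus at most $\sqrt{2Nh_{\max}}=o(1)$.

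In the coherent case, consider any set of outcomes of one run. Its probability is $\int P(E)\,d\mu(E)$, where $P(E)$ is the probability for an eigenstate of energy $E$. The function $P$ is a finite sum of exponentials $e^{-iEt}$ with $|t|\le T$, and $0\le P\le1$ for all real $E$. As a function of $x$ it belongs to $\mathcal B_{1-\gamma}$. Each run therefore contributes at most $2\omega$ to the total variation distance, and $2N\omega=o(1)$.

An error smaller than half the difference of the ground energies, achieved with probability $2/3$ on both instances, would require a distance of at least $1/3$. So whenever both instances are admissible,
\begin{equation}\label{lower}
\epsilon_*\ge\frac{y_1-y_2}{2T'} .
\end{equation}

For (a), take $\beta_2=0$. Then $y_2=0$, and Eq.~(\ref{pstar}) reads $1/p_*=\cosh^2(\beta_1/2)$. Choose $\beta_1$ so that $(1-1/L)p_*=p$. This gives $\beta_1=\alpha-O(1/L)\le\ell-1$. Equations~(\ref{lower}) and (\ref{scaling}) yield the lower bound in Eq.~(\ref{mainA}).

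For (b), put $B=\Phi_\ell(T'\Delta)$. By the properties of $\Phi_\ell$, $B\le\Phi_L(T\Delta)+O(\ln L)$. Suppose first that $B\le\ell-3$, and take $\beta_2=B+1$ and $\beta_1=\beta_2+ce^{-\beta_2}$ with $0<c\le1$. Then $y_2>T'\Delta$, so both Hamiltonians have gap at least $\Delta$. The derivative of $\beta\tanh(\beta/2)$ is at most 2, so Eq.~(\ref{pstar}) gives $1/p_*\le1+ec$. Both instances are thus admissible for a small enough constant $c=c(p)$. Along the cycloid,
\[
\frac{d\Phi_\ell^{-1}}{d\beta}=\tan\frac\varphi2\ge\frac\varphi2\ge\frac{\beta}{4\eta}.
\]
Since $\beta_2\ge1$, Eq.~(\ref{lower}) gives $T\epsilon_*=\Omega(L^{-1}e^{-B})$.

If instead $B>\ell-3$, take two one-level Hamiltonians whose energies differ by $e^{-\ell}/T$. Their signals differ by at most $e^{-\ell}\le\sigma$, and a single-shot run has fidelity at least $\cos(e^{-\ell}/2)=1-o(1/N)$. As before, $T\epsilon_*\ge e^{-\ell}/2=\Omega(e^{-B})$. This completes the proof of the Theorem.

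\begin{table}[htb]
\caption{Evolution time per run, to leading order, for an error $\epsilon$. The last column is both attained and optimal under the conditions of the Theorem. In the second and third rows $N$ is taken large enough that $\alpha\le L-\sqrt L$. For Ref.~\cite{berry}, a step that is controlled between forward and backward evolution counts twice, as in our definition of $T$.}\label{tab}
\begin{center}{\footnotesize
\begin{tabular}{|l|c|l|l|}
\hline\hline
regime & quantity & earlier guarantee & this work\\
\hline
no gap, fixed $p$, single-shot & $T\epsilon$ & above $\arcsin\frac{1-p}{p}$, for $p>0.536$ \cite{ni} & $\pi\arcosh^2(p^{-1/2})/(2\ln N)$\\
no gap, $p\to0$, single-shot, $N=p^{-2-o(1)}$ & $T\epsilon$ & $O(\ln(1/p))$ \cite{wan} & $\ln(1/p)/\pi$\\
no gap, $p\to0$, coherent, $N=p^{-1-o(1)}$ & $T\epsilon$ & $\ln(1/p)$ \cite{berry} & $\ln(1/p)/\pi$\\
gap, fixed $p$, single-shot, $N=(\Delta/\epsilon)^{2+o(1)}$ & $T\Delta$ & $O(\ln(\Delta/\epsilon))$ \cite{wang} & $(2/\pi)\ln(\Delta/\epsilon)$\\
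\hline\hline
\end{tabular}}
\end{center}
\end{table}

Table~\ref{tab} follows from the Theorem and the two end values of $G$. For fixed $p$ and no gap, Eq.~(\ref{mainA}) becomes
\begin{equation}
\epsilon_*=\bigl(1+o(1)\bigr)\frac{\pi\arcosh^2(p^{-1/2})}{4TL}.
\end{equation}
A protocol that reads only the phase of $S(T)$, as in Ref.~\cite{du}, can keep a bias of $\arcsin[(1-p)/p]/T$ however small the noise is. The filtered scheme has no such floor.

The gain is compatible with Heisenberg scaling. Given any $p$ and any $c>0$, take $\xi=1$, choose $\ell$ so that $y\le\min(c,\eta)$, and set $T=y/\epsilon$. By Eqs.~(\ref{err}) and (\ref{cost}), a single probe qubit then reaches error $\epsilon$ with $T\le c/\epsilon$ and total time $O(1/\epsilon)$, without a gap. References~\cite{dinglin,ni} obtain an arbitrarily small prefactor without a gap only as $p\to1$. Our constant in $O(1/\epsilon)$ grows exponentially in $1/c$, and the Theorem shows that exponentially many runs are necessary.

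With a gap, Eq.~(\ref{mainB}) counts the bits available beyond the Fourier resolution $1/T$. Up to $O(\ln L)$, their number is $\Phi_L(T\Delta)/\ln2$. It grows as $\sqrt{8LT\Delta/\pi}/\ln2$ for $T\Delta\ll L$, and it reaches the noise limit $L/\ln2$ at $T\Delta=2L/\pi$. For comparison, a Gaussian filter whose tails at energy $\Delta$ and at time $T$ are both $e^{-L}$ needs $T\Delta=2L$, which is $\pi$ times longer.

\emph{Conclusions}. --- We have determined the asymptotically optimal precision of interferometric ground-state energy calculation with a limited evolution time, and given an iterative scheme that attains it. One curve, the cycloid of Eq.~(\ref{cycloid}), governs both the gapped and the gapless problem. The scheme uses the same one-probe circuit as the NMR experiment, with different evolution times and a different treatment of the data.

The optimality statements concern precise read-out and large bandwidth. The $\pm5^\circ$ error of Ref.~\cite{du} corresponds to $L\approx2.4$, so we do not claim additional bits from that experiment. Our lower bounds do not cover protocols that reflect about the input state or measure the system register. The sharp law for $WT<L^2$, and for coherent read-out with a gap, remains open.

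\end{document}
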